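# A short proof of pathwise well-posedness for the stochastic modulated KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapouto, Gubinelli, Li, Li and Oh proved pathwise local well-posedness for the periodic modulated KdV equation with a multiplicative noise that is fractional or white in time. For fractional noise they also proved that an irregular modulation smooths the stochastic convolution. We give a short, self-contained proof of these theorems. One trace expansion replaces the random tensor estimate and the dyadic analysis. For fractional noise, the proof also gives three times the known smoothing. The resulting estimate on the noise operator is sharp in space, up to endpoints, for fractional Brownian modulations.

## 1. Introduction

### 1.1 Setting

Fix $T>0$, $\rho>0$ and $\frac12<\gamma<1$, and write $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Let $w\in C([0,T];\mathbb R)$, with $w(0)=0$, be $(\rho,\gamma)$-irregular:
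$$
\Phi_{t,r}(\xi):=\int_r^t e^{i\xi w(z)}dz\quad\text{satisfies}\quad |\Phi_{t,r}(\xi)|\lesssim\langle\xi\rangle^{-\rho}|t-r|^\gamma \tag{1}
$$
for $\xi\in\mathbb R$ and $0\le r<t\le T$. On the circle, consider
$$
\partial_tu+\partial_x^3u\,\partial_tw=\partial_xu^2+\langle\partial_x\rangle^{-\varepsilon}\,\mathbf P_{\ne0}\Big[u\sum_{k\in\mathbb Z}\phi_ke_k\,\partial_tB_k\Big],\qquad u(0)=u_0\in H_0^s. \tag{2}
$$
Here $e_k=e^{ikx}$, the projection $\mathbf P_{\neq0}$ removes the mean, $H^s_0=\mathbf P_{\ne0}H^s$, and $\varepsilon\ge0$. We assume that $\|\phi\|_{H^\sigma}:=\|\langle k\rangle^\sigma\phi_k\|_{\ell^2}<\infty$ for some $\sigma\in\mathbb R$. The $B_k$, $k\geq0$, are independent standard fractional Brownian motions with Hurst parameter $\beta\in[\frac12,1)$. They are complex except for $B_0$, and $B_{-k}=\overline{B_k}$. We allow complex-valued functions. If $\phi_{-k}=\overline{\phi_k}$, all maps below preserve real functions.

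Let $U(t)=e^{-w(t)\partial_x^3}$ and $v_t=U(t)^{-1}u(t)$. As in [1], equation (2) means
$$
v_t=u_0+\int_0^t dX(v,v)+\int_0^t dY\,v. \tag{3}
$$
The bilinear map $X_{t,r}$ and the matrix $Y_{t,r}=(y_{t,r}(n,m))_{n,m\in\mathbb Z}$ are given by
$$
\widehat{X_{t,r}(f,g)}(n)=in\sum_{k+m=n}\Phi_{t,r}(-3nkm)\hat f(k)\hat g(m),
$$
$$
y_{t,r}(n,m)=\mathbf 1_{n\ne0}\,\langle n\rangle^{-\varepsilon}\phi_{n-m}\int_r^te^{-i(n^3-m^3)w(z)}\,dB_{n-m}(z).
$$
The integrals in (3) are the limits of the Riemann sums with terms $X_{t,r}(v_r,v_r)$ and $Y_{t,r}v_r$. These are Young integrals.

We write $v_{t,r}=v_t-v_r$, $[Q]_\alpha=\sup_{r<t}\|Q_{t,r}\|/|t-r|^\alpha$, and $\|v\|_{C^\alpha}=\sup_t\|v_t\|+[v]_\alpha$.

When $\beta=\frac12$, the last integral in (3) is a rough integral. Its Riemann sums have terms $(Y_{t,r}+\mathbb Y_{t,r})v_r$, where $\mathbb Y_{t,r}$ is the matrix of iterated Itô integrals
$$
\mathbb Y_{t,r}(n,m)=\sum_j\int_r^t y_{z,r}(j,m)\,d_zy_{z,r}(n,j). \tag{4}
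$$
The path $v$ must then be *controlled in $H^s$*. This means that, in the $H^s$ norm, $v\in C^\alpha$ for some $\alpha>0$ and $v_{t,r}-Y_{t,r}v_r=O(|t-r|^\nu)$ for some $\nu>\frac12$.

### 1.2 Results

Put
$$
\mu=\rho(2\beta-1),\qquad \gamma_*=\tfrac12+\tfrac12(2\beta-1)(2\gamma-1)<\gamma .
$$
We use two conditions on a pair $(s,s_0)$, one for the KdV nonlinearity and one for the noise:
$$
s\ge-\rho,\qquad s_0\le s+2\rho-1,\qquad s_0<2s+3\rho-\tfrac32; \tag{K}
$$
$$
s+\sigma+3\mu>0,\qquad s_0-\varepsilon<\min(s+2\mu,\ \sigma+3\mu,\ s+\sigma+3\mu). \tag{N}
$$
For $s_0=s$, condition (K) reads
$$
\rho\ge\tfrac12,\qquad s\ge-\rho,\qquad s>\tfrac32-3\rho. \tag{K0}
$$
In both theorems, the exceptional null set does not depend on $v$ or $u_0$.

**Theorem 1 (fractional noise).** *Let $\frac12<\beta<1$, $\varepsilon=0$ and $\phi_0=0$. The following hold almost surely, for all $0<\kappa<\gamma_*$.*

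1. *Assume (N). If $v\in C^\alpha([0,T];H^s)$ and $\alpha+\kappa>1$, then $\int_0^\cdot dY\,v$ exists and lies in $C^\kappa([0,T];H_0^{s_0})$.*
2. *Assume (K0) and $|s|<\sigma+3\mu$. For each $R>0$ there is $\tau>0$ such that (3) has a solution $v\in C^\kappa([0,\tau];H^s_0)$ whenever $\|u_0\|_{H_0^s}\le R$. The time $\tau$ does not depend on $\kappa$. The solution is unique among paths that are Hölder of some order greater than $1-\gamma_*$. It is a locally Lipschitz function of $(u_0,X,Y)$.*
3. *If, in addition to the hypotheses of part 2, $(s,s_0)$ satisfies (K) and (N), then $v-u_0\in C^\kappa([0,\tau];H_0^{s_0})$.*

**Theorem 2 (white noise).** *Let $\beta=\frac12$ and $\varepsilon>0$. The following hold almost surely, for all $0<\kappa<\frac12$.*

1. *Assume $s+\sigma>0$, $2\sigma+\varepsilon>0$ and $s_0<\min(s,\sigma)+\varepsilon$. If $v$ is controlled in $H^s$, then the rough integral $\int_0^\cdot dY\,v$ exists and lies in $C^\kappa([0,T];H_0^{s_0})$.*
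2. *Assume (K0) and $-\sigma<s<\sigma+\varepsilon$. For each $R>0$ there is $\tau>0$ such that (3) has a unique controlled solution on $[0,\tau]$ whenever $\|u_0\|_{H_0^s}\le R$. It lies in $C^\kappa([0,\tau];H_0^s)$ and is a Lipschitz function of $u_0$.*

The operators $U(t)$ are unitary and strongly continuous on every Sobolev space. So, in part 1 of each theorem, the stochastic convolution $U(t)\int_0^tdY\,v$ is continuous in $H^{s_0}$. The same holds for $u(t)-U(t)u_0$ in Theorem 1(3).

### 1.3 Previous results

The best previous results are those of Chapouto, Gubinelli, Li, Li and Oh [1], and I know of no other proof of them. They build on the deterministic theory of Chouk, Gubinelli, Li, Li and Oh [2]. Conditions (K0) and (K) are the conditions of [1, 2], endpoints included, written without cases.

Theorems 1.4 and 1.6 of [1] give Theorem 1 with $\mu$ and $\gamma_*-\frac12$ each divided by three. For example, well-posedness is proved there for $|s|<\sigma+\rho(2\beta-1)$, and here for $|s|<\sigma+3\rho(2\beta-1)$.

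Theorems 1.12 and 1.13 of [1] give Theorem 2 under stronger hypotheses. Write $\wedge$ for the minimum. The hypotheses of Theorem 1.12 include
$$
s+\sigma>0,\qquad (s\wedge\sigma)+\sigma+\varepsilon>0,\qquad s_0<\min\big(s,\ \sigma+(s\wedge0)\big)+(\sigma\wedge0)+\varepsilon .
$$
Those of Theorem 1.13 include (K0) and $-\sigma<s<\sigma+(\sigma\wedge0)+\varepsilon$.

Thus Theorems 1 and 2 contain all four main theorems of [1]. We do not discuss the Schrödinger example in its appendix.

### 1.4 What is new

The main difficulty is to bound the operator norms of $Y$ and $\mathbb Y$. The proof in [1] quotes a random tensor estimate for multiple stochastic integrals, of the type introduced by Deng, Nahmod and Yue [4]; see [3, Lemma 2.12]. The simplest proof of such an estimate that I know is Kaneshiro's [5]. It uses the noncommutative Khintchine inequality, a tensor merging estimate and, in higher order, decoupling. To apply the estimate, [1] decomposes three frequencies dyadically (five for $\mathbb Y$), bounds several tensor norms, and sums case by case. It also takes the bound on $X$ and the nonlinear Young theory from [2].

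Our proof makes three changes.

* **The operator norm.** Flipping the sign of one Brownian mode does not change the law of the noise. So the steps in the trace expansion of $Y$ must pair up, and the scalar Hölder inequality finishes the estimate (Lemma 4). The same lemma handles $\mathbb Y$. It needs no tensor norms, noncommutative inequalities, decoupling or frequency decomposition.
* **The matrix entries.** The variance of an entry is an exact weighted integral of $|\Phi|^2$ over intervals (Lemma 3). This replaces Fourier analysis in time and gives the factor three.
* **The fixed point.** Equation (3) is a sum of a constant, a linear and a bilinear term. One elementary contraction therefore serves for both kinds of noise.

We prove the bound on $X$ and the sewing lemma as well. Beyond basic facts, the proofs of Theorems 1 and 2 quote only the covariance formula for fractional Wiener integrals, Kolmogorov's continuity theorem and, for Theorem 2, the Burkholder–Davis–Gundy inequality.

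The formulation through $X$, $Y$ and $\mathbb Y$ is from [1, 2]. The trace method is classical (see [6]) and also underlies [4]. The pairing count is the one in the usual proof of Khintchine's inequality. Sewing and controlled paths come from [7, 8, 9].

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Section 6, on sharpness, is not needed for either.

## 2. Two probabilistic lemmas

**Lemma 3.** *For all $\xi\in\mathbb R$, $k\in\mathbb Z$ and $q<\infty$,*
$$
\Big\|\int_r^te^{i\xi w}\,dB_k\Big\|_{L^q(\Omega)}\lesssim_q\langle\xi\rangle^{-\mu}|t-r|^{\gamma_*}.
$$

*Proof.* The variable is Gaussian, so we may take $q=2$. For $\beta=\frac12$ the claim is the Itô isometry. For $\beta>\frac12$ and bounded $g$ supported in $[0,T]$, the covariance formula [10, §5.1] is
$$
\mathbb E\Big|\int g\,dB_k\Big|^2=\beta(2\beta-1)\iint g(x)\overline{g(y)}\,|x-y|^{2\beta-2}\,dx\,dy.
$$
By scaling, $|x-y|^{2\beta-2}=c\int_0^\infty(\ell-|x-y|)_+\,\ell^{2\beta-4}d\ell$. Also $(\ell-|x-y|)_+$ is the measure of $\{z:x,y\in[z,z+\ell]\}$. Hence, with $c_\beta>0$,
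$$
\mathbb E\Big|\int g\,dB_k\Big|^2=c_\beta\int_0^\infty\!\!\int_{\mathbb R}\Big|\int_z^{z+\ell}g\,\Big|^2dz\ \ell^{2\beta-4}\,d\ell. \tag{5}
$$

Take $g=\mathbf 1_{[r,t]}e^{i\xi w}$ and $h=t-r$. The innermost integral vanishes unless $z\in[r-\ell,t]$. Its modulus is at most $\ell\wedge h$, and by (1) it is also $\lesssim\langle\xi\rangle^{-\rho}(\ell\wedge h)^\gamma$. The geometric mean of these bounds, with weights $2-2\beta$ and $2\beta-1$, is $\langle\xi\rangle^{-\mu}(\ell\wedge h)^{\gamma_*+1-\beta}$. So (5) is at most a constant times
$$
\langle\xi\rangle^{-2\mu}\int_0^\infty(\ell+h)(\ell\wedge h)^{2\gamma_*+2-2\beta}\,\ell^{2\beta-4}\,d\ell=C\langle\xi\rangle^{-2\mu}h^{2\gamma_*}.
$$
The integral converges at $0$ because $\gamma_*>\frac12$, and at infinity because $\beta<1$. ∎

Let $E_{n,m}$ denote the matrix units on $\ell^2(\mathbb Z)$. Theorem 1 needs only the case $d=1$ of the next lemma, in which $Z(m,k)$ is the $(m+k,m)$ entry of $A$.

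**Lemma 4.** *Let $d\ge1$ and let $q\ge2$ be even. Let $Z(m,\mathbf k)$, for $m\in\mathbb Z$ and $\mathbf k=(k_1,\dots,k_d)\in\mathbb Z^d$, be random variables with the following properties.*

*(a) For each integer $\ell\ge0$, their joint law is unchanged when every $Z(m,\mathbf k)$ is multiplied by $(-1)^{\#\{i:\,|k_i|=\ell\}}$.*

*(b) $\|Z(m,\mathbf k)\|_{L^q}\le b_m\,a_{k_1}\cdots a_{k_d}$ for nonnegative sequences $b\in\ell^q$ and $a\in\ell^2$ with $a_{-k}=a_k$.*

*Then $A=\sum_{m,\mathbf k}Z(m,\mathbf k)E_{m+k_1+\dots+k_d,\,m}$ converges unconditionally in $L^q(\Omega;\mathcal L(\ell^2))$, and*
$$
\big(\mathbb E\|A\|^q\big)^{1/q}\le C_{d,q}\,\|b\|_{\ell^q}\|a\|_{\ell^2}^d .
$$

*Proof.* Let $A_F$ be the partial sum over a finite set $F$ of indices. Then
$$
\|A_F\|^q\le\operatorname{tr}(A_F^*A_F)^{q/2}=\sum\overline{Z(m^1,\mathbf k^1)}\,Z(m^2,\mathbf k^2)\cdots\overline{Z(m^{q-1},\mathbf k^{q-1})}\,Z(m^q,\mathbf k^q).
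$$
With $n^j=m^j+k^j_1+\dots+k_d^j$, the sum runs over indices in $F$ that form a closed walk:
$$
n^1=n^2,\quad m^2=m^3,\quad\dots,\quad n^{q-1}=n^q,\quad m^q=m^1.
$$
Call the $dq$ integers $k_i^j$ the steps. By (a), a term has mean zero unless each absolute value occurs an even number of times among the steps. In that case the steps can be split into pairs of equal absolute value. By (b) and Hölder's inequality, the mean of the term then has modulus at most
$$
\prod_j b_{m^j}\cdot\prod_{i,j}a_{k_i^j}.
$$

When the steps are fixed, each $m^j$ equals $m^1$ plus a fixed integer. By Hölder's inequality again, the first product sums over $m^1$ to at most $\|b\|_{\ell^q}^q$. For each of the $(dq-1)!!$ pairings, the second product sums over the steps to at most $(2\|a\|_{\ell^2}^2)^{dq/2}$. Therefore
$$
\mathbb E\|A_F\|^q\le(dq-1)!!\,\big(2\|a\|_{\ell^2}^2\big)^{dq/2}\,\|b\|_{\ell^q}^q .
$$

The convergent series used as a majorant does not depend on $F$. If $F$ avoids a large finite set, only its tail contributes. This is the Cauchy criterion for unconditional convergence. ∎

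## 3. Bounds on $X$ and $Y$

Suppose $n=k+m$. Let $L$ and $M$ be the smallest and largest of $\langle n\rangle,\langle k\rangle,\langle m\rangle$. The middle one is at least $M/2$. Hence, for any real exponents,
$$
\langle n\rangle^{p_1}\langle k\rangle^{p_2}\langle m\rangle^{p_3}\lesssim L^S(M/L)^P\le M^{\max(S,P)}, \tag{6}
$$
where $S=p_1+p_2+p_3$ and $P=\max_{i\ne j}(p_i+p_j)$.

**Proposition 5** (cf. [2, Proposition 4.1]). *Under (K), for $f,g\in H_0^s$,*
$$
\|X_{t,r}(f,g)\|_{H_0^{s_0}}\lesssim|t-r|^\gamma\|f\|_{H^s}\|g\|_{H^s}.
$$

*Proof.* Only frequencies with $nkm\ne0$ occur. By (1) and duality, it suffices to bound
$$
\sum_{n=k+m}\langle n\rangle^{s_0+1-\rho}\langle k\rangle^{-s-\rho}\langle m\rangle^{-s-\rho}F_kG_mH_n
$$
for nonnegative unit vectors $F,G,H\in\ell^2$. Condition (K) says exactly that $P\le0$ and $S<-\frac12$ in (6). So the weight is $\lesssim\langle n\rangle^S+\langle k\rangle^S+\langle m\rangle^S$. By Cauchy–Schwarz, each of these three terms contributes at most $\|\langle\cdot\rangle^S\|_{\ell^2}<\infty$. ∎

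We use Kolmogorov's theorem in the following form. If a process in a separable Banach space has increments of size $O(|t-r|^\nu)$ in every $L^q(\Omega)$, $q<\infty$, then it has a version that is $\kappa$-Hölder for all $\kappa<\nu$. The operators given by Lemma 4 are compact, so they lie in a separable space.

**Proposition 6.** *Assume (N), and assume $\phi_0=0$ if $\beta>\frac12$. Then, for all $q<\infty$,*
$$
\big\|\,\|Y_{t,r}\|_{H^s\to H_0^{s_0}}\big\|_{L^q(\Omega)}\lesssim_q\|\phi\|_{H^\sigma}|t-r|^{\gamma_*}. \tag{7}
$$
*Hence $Y_{t,r}=Y_{t,0}-Y_{r,0}$ has a version with $[Y]_\kappa<\infty$ in this operator norm, for all $\kappa<\gamma_*$.*

*Proof.* Put $a_k=\langle k\rangle^\sigma(|\phi_k|+|\phi_{-k}|)$. If $k=n-m\ne0$, then
$$
|n^3-m^3|=|k|(n^2+nm+m^2)\sim\langle k\rangle M^2.
$$
For the exponents $(s_0-\varepsilon,\,-\sigma-\mu,\,-s)$, condition (N) says exactly that $\eta:=2\mu-\max(S,P)>0$. So (6) gives
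$$
\langle n\rangle^{s_0-\varepsilon}\langle m\rangle^{-s}\,|\phi_k|\,\langle n^3-m^3\rangle^{-\mu}\lesssim a_kM^{-\eta}\le a_k\langle m\rangle^{-\eta}. \tag{8}
$$
This also holds for $k=0$, since either $\phi_0=0$ or $\mu=0$.

Apply Lemma 4 with $d=1$ and $Z(m,k)=\langle m+k\rangle^{s_0}\langle m\rangle^{-s}y_{t,r}(m+k,m)$. Property (a) holds because replacing $B_{\pm\ell}$ by $-B_{\pm\ell}$ preserves the law of the noise. By Lemma 3 and (8), property (b) holds with $b_m=C_q|t-r|^{\gamma_*}\langle m\rangle^{-\eta}$. This sequence is in $\ell^q$ when $q>1/\eta$. Thus (7) holds for all large even $q$, and so for all $q$. ∎

## 4. Proof of Theorem 1

We need two standard facts. For a Banach-valued function $\Xi_{t,r}$ and $r<z<t$, call $\Xi_{t,r}-\Xi_{t,z}-\Xi_{z,r}$ the *defect* of $\Xi$.

**Sewing.** *Suppose the defect has norm at most $D|t-r|^\theta$ with $\theta>1$. Then the Riemann sums of $\Xi$ over partitions of $[r,t]$ converge as the mesh tends to zero. The limit $I_{t,r}$ is additive, and $\|I_{t,r}-\Xi_{t,r}\|\le C_\theta D|t-r|^\theta$.*

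Indeed, in a partition with $N\ge2$ intervals, some interior point has its two neighbours within $2(t-r)/(N-1)$ of each other. Deleting it changes the sum by at most $D\big(2(t-r)/(N-1)\big)^\theta$. Repeating this shows that every Riemann sum is within $C_\theta D|t-r|^\theta$ of $\Xi_{t,r}$. Apply this bound on each interval of a partition of mesh $h$. It shows that refining the partition changes the sum by $O(h^{\theta-1})$, so the sums converge.

**Contraction.** *Let $\mathcal A$ be linear and $\mathcal B$ bilinear on a Banach space. Suppose that*
$$
\|f\|\le R,\qquad\|\mathcal A\|\le\tfrac14,\qquad\|\mathcal B\|\le\tfrac1{16R}. \tag{9}
$$
*Then $v=f+\mathcal Av+\mathcal B(v,v)$ has exactly one solution with $\|v\|\le2R$, and it is Lipschitz in $(f,\mathcal A,\mathcal B)$.*

Indeed, on that ball the right side has norm at most $\frac74R$ and Lipschitz constant at most $\frac12$.

**Part 1.** The defect of $Y_{t,r}v_r$ is $-Y_{t,z}v_{z,r}$. If $\alpha+\kappa>1$, Proposition 6 and sewing show that $\mathcal Av:=\int_0^\cdot dY\,v$ exists, with
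$$
[\mathcal Av]_{\kappa;H^{s_0}}\lesssim[Y]_\kappa\,\|v\|_{C^\alpha H^s}. \tag{10}
$$

**Part 2.** The defect of $X_{t,r}(v_r,\tilde v_r)$ is $-X_{t,z}(v_{z,r},\tilde v_z)-X_{t,z}(v_r,\tilde v_{z,r})$. If (K) holds and $\alpha+\gamma>1$, Proposition 5 and sewing show that $\mathcal B(v,\tilde v):=\int_0^\cdot dX(v,\tilde v)$ exists, with
$$
[\mathcal B(v,\tilde v)]_{\gamma;H^{s_0}}\lesssim[X]_\gamma\,\|v\|_{C^\alpha H_0^s}\|\tilde v\|_{C^\alpha H_0^s}. \tag{11}
$$
The constants in (10) and (11) are uniform over subintervals of $[0,T]$.

The hypotheses of part 2 give (K) and (N) with $s_0=s$. Fix $\kappa_0\in(\frac12,\gamma_*)$ and work in $C^{1/2}([0,\tau];H^s_0)$ with $\tau\le 1\wedge T$. Both integrals vanish at time $0$, so (10) and (11) give
$$
\|\mathcal A\|\lesssim\tau^{\kappa_0-1/2}[Y]_{\kappa_0},\qquad\|\mathcal B\|\lesssim\tau^{\gamma-1/2}[X]_\gamma.
$$
Thus (9) holds with $f=u_0$ when $\tau$ is small, and we obtain a solution. It is locally Lipschitz in $(u_0,X,Y)$, because $\mathcal A$ and $\mathcal B$ depend linearly and boundedly on $Y$ and $X$.

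By (3), (10) and (11), any solution in $C^\alpha$ with $\alpha>1-\gamma_*$ lies in $C^\kappa$ for all $\kappa<\gamma_*$. Two such solutions therefore lie in a common ball of $C^{1/2}$. By the contraction, they agree on an initial interval whose length depends only on that ball and on $X,Y$. Repeating this finitely many times proves uniqueness.

**Part 3.** Apply (10) and (11) for the pair $(s,s_0)$, with $\alpha=\frac12$ and $\frac12<\kappa<\gamma_*$, to the identity $v-u_0=\mathcal Av+\mathcal B(v,v)$. ∎

## 5. Proof of Theorem 2

Now $\mu=0$, and (N) reduces to $s+\sigma>0$ and $s_0<\min(s,\sigma)+\varepsilon$. Under the hypotheses of part 1, we can choose $s_1$ with
$$
\max\big(-\sigma,\min(s,\sigma)\big)<s_1<\min(s,\sigma)+\varepsilon.
$$
Then $(s,s_0)$, $(s,s_1)$ and $(s_1,s_0)$ all satisfy (N). The three versions of $Y$ given by Proposition 6 almost surely have the same matrix entries at all times, so we identify them. A product of two increments of $Y$ maps $H^s$ to $H^{s_0}$ through $H^{s_1}$.

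**Step 1: moments of $\mathbb Y$.** In (4), write $j=m+k_1$ and $n=j+k_2$. The summand is $\mathbf 1_{nj\neq0}\langle n\rangle^{-\varepsilon}\langle j\rangle^{-\varepsilon}\phi_{k_1}\phi_{k_2}$ times an iterated Itô integral of two functions of modulus one. That integral is $O(|t-r|)$ in $L^q$. This follows by applying twice the Burkholder–Davis–Gundy bound
$$
\Big\|\int_r^tg\,dB_k\Big\|_{L^q}\lesssim_q\Big(\int_r^t\|g(z)\|_{L^q}^2\,dz\Big)^{1/2},\qquad q\ge2,\quad g\text{ continuous and adapted}.
$$
By (8) for the pairs $(s_1,s_0)$ and $(s,s_1)$,
$$
\Big(\langle n\rangle^{s_0-\varepsilon}\langle j\rangle^{-s_1}|\phi_{k_2}|\Big)\Big(\langle j\rangle^{s_1-\varepsilon}\langle m\rangle^{-s}|\phi_{k_1}|\Big)\lesssim a_{k_2}a_{k_1}\langle m\rangle^{-\eta}
$$
for some $\eta>0$. So Lemma 4 applies, with $d=2$, to the summands multiplied by $\langle n\rangle^{s_0}\langle m\rangle^{-s}$. Property (a) comes from the same sign flips as before. For all $q<\infty$ we obtain
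$$
\big\|\,\|\mathbb Y_{t,r}\|_{H^s\to H_0^{s_0}}\big\|_{L^q}\lesssim_q|t-r|. \tag{12}
$$

**Step 2: a Hölder version.** This is the standard argument of [11, Theorem 3.1]. For fixed $r\le z\le t$, Chen's relation
$$
\mathbb Y_{t,r}=\mathbb Y_{t,z}+\mathbb Y_{z,r}+Y_{t,z}Y_{z,r} \tag{13}
$$
holds almost surely. For the truncations to $|n|,|j|,|m|\le N$ it follows by splitting the integrals, and Lemma 4 lets us pass to the limit.

Taking $r=0$ in (13) shows that $t\mapsto\mathbb Y_{t,0}$ has increments $O(|t-z|^{1/2})$ in every $L^q$. Choose a continuous version, and redefine $\mathbb Y_{t,z}=\mathbb Y_{t,0}-\mathbb Y_{z,0}-Y_{t,z}Y_{z,0}$. Then $\mathbb Y$ is continuous and (13) holds at all times.

Let $0<\kappa<\frac12$, and write $\mathbb Y_I=\mathbb Y_{t,r}$ for $I=[r,t]$. Let $D$ be the supremum of $\|\mathbb Y_I\|/|I|^{2\kappa}$ over the dyadic subintervals of $[0,T]$. By (12), $\mathbb ED^q\lesssim\sum_{i\geq0}2^i2^{-iq(1-2\kappa)}<\infty$ for large $q$.

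An interval $[r,t]$ with dyadic endpoints splits into consecutive dyadic intervals $I_1,\dots,I_N$, at most two of each length. By (13),
$$
\|\mathbb Y_{t,r}\|\le\sum_i\|\mathbb Y_{I_i}\|+\sum_{i>j}\|Y_{I_i}Y_{I_j}\|\lesssim\sum_i|I_i|^{2\kappa}+\Big(\sum_i|I_i|^\kappa\Big)^2\lesssim|t-r|^{2\kappa},
$$
with an almost surely finite constant. By continuity, $[\mathbb Y]_{2\kappa}<\infty$. From here on, constants may depend on the Hölder norms of $X$, $Y$ and $\mathbb Y$.

**Step 3: the integral.** Let $v,v'\in C^\alpha H^s$ with $\alpha>0$. Suppose that $Q_{t,r}:=v_{t,r}-Y_{t,r}v'_r$ satisfies $[Q]_\nu<\infty$ in $H^s$, with $\nu>\frac12$. By (13), the defect of $Y_{t,r}v_r+\mathbb Y_{t,r}v'_r$ is
$$
-Y_{t,z}Q_{z,r}-\mathbb Y_{t,z}v'_{z,r}.
$$
Take $\kappa<\frac12$ so close to $\frac12$ that $\kappa+\nu>1$ and $2\kappa+\alpha>1$. Sewing gives a path $J=J(v,v')$ with $J_0=0$ and
$$
\|J_{t,r}-Y_{t,r}v_r\|_{H^{s_0}}\lesssim\big(\|v'\|_{C^\alpha}+[Q]_\nu\big)|t-r|^{2\kappa}. \tag{14}
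$$
In particular $J\in C^\kappa H_0^{s_0}$. Since $J(v,v)$ is the rough integral $\int_0^\cdot dY\,v$, this proves part 1.

**Step 4: the equation.** The hypotheses of part 2 imply those of part 1 with $s_0=s$. Fix exponents with
$$
\tfrac12<\nu<\gamma,\qquad1-\nu<\alpha<\kappa<\tfrac12,\qquad2\kappa>\nu.
$$
Then $\kappa+\nu$, $2\kappa+\alpha$ and $\gamma+\alpha$ all exceed $1$. For $\tau\le 1\wedge T$, let $\mathcal D$ be the Banach space of pairs of $H_0^s$-valued paths on $[0,\tau]$ with finite norm
$$
\|(v,v')\|_{\mathcal D}=\|v_0\|+\tfrac18\|v_0'\|+[v']_\alpha+[Q]_\nu .
$$
The definition of $Q$ gives $\|v\|_{C^\kappa}\lesssim\|(v,v')\|_{\mathcal D}$. Hence $[v]_\alpha\lesssim\tau^{\kappa-\alpha}\|(v,v')\|_{\mathcal D}$. Define
$$
f=(u_0,0),\qquad\tilde{\mathcal A}(v,v')=\big(J(v,v'),\,v\big),\qquad\tilde{\mathcal B}\big((v,v'),(\tilde v,\tilde v')\big)=\big(\mathcal B(v,\tilde v),\,0\big).
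$$
By (14) and (11),
$$
\|\tilde{\mathcal A}\|\le\tfrac18+C\tau^{\kappa-\alpha}+C\tau^{2\kappa-\nu},\qquad\|\tilde{\mathcal B}\|\le C\tau^{\gamma-\nu}.
$$
So (9) holds for small $\tau$, and there is a fixed point that is Lipschitz in $u_0$. The second component of the fixed point equation says $v'=v$. The first then says that $v$ is a controlled solution of (3).

Conversely, any controlled path is Hölder of every order below $\frac12$, because $Y$ is. If it solves (3), then (11) and (14) give $(v,v)\in\mathcal D$, and this pair is a fixed point. Uniqueness follows on successive short intervals, as in Section 4. ∎

## 6. Sharpness of the noise estimate

**Proposition 7.** *Let $\beta>\frac12$ and $\varepsilon=0$, and let $w$ be $\delta$-Hölder. Suppose that $\mathbb E\|Y_{T,0}\|^2_{H^s\to H^{s_0}}\lesssim\|\phi\|_{H^\sigma}^2$ for all finitely supported $\phi$ with $\phi_0=0$. Then (N) holds with non-strict inequalities and with $\bar\mu=(2\beta-1)/(2\delta)$ in place of $\mu$.*

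*Proof.* Let $z\in[0,T/2]$ and $\ell\le c\langle\xi\rangle^{-1/\delta}$, with $c$ small. The phase $\xi w$ varies by at most $1$ on $[z,z+\ell]$, so $|\Phi_{z+\ell,z}(\xi)|\ge\ell/2$. Then (5) gives
$$
\mathbb E\Big|\int_0^Te^{i\xi w}dB_k\Big|^2\gtrsim\langle\xi\rangle^{-2\bar\mu}.
$$
Take $\phi=\langle k\rangle^{-\sigma}\mathbf 1_{\{\pm k\}}$, and bound the operator norm from below by one entry. This gives
$$
\langle n\rangle^{s_0}\langle k\rangle^{-\sigma-\bar\mu}\langle m\rangle^{-s}\lesssim M^{2\bar\mu}\qquad(n=k+m,\ nk\ne0).
$$
The choices $(k,m)=(N+1,-N)$, $(1,N)$, $(N,1)$ and $(N,N)$, with $N\to\infty$, give the four inequalities. ∎

Almost every path of a fractional Brownian motion with Hurst index $H$ is $\delta$-Hölder for all $\delta<H$. By [12], for each $\rho<1/(2H)$ it is also $(\rho,\gamma)$-irregular for some $\gamma>\frac12$. When $w$ is such a path, both $\mu$ and $\bar\mu$ can be taken arbitrarily close to $(2\beta-1)/(2H)$. So the range (N) for the estimate (7) is optimal up to endpoints.

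## References

1. A. Chapouto, M. Gubinelli, G. Li, J. Li, T. Oh, *Nonlinear PDEs with modulated dispersion III: multiplicative noises*, arXiv:2607.08385.
2. K. Chouk, M. Gubinelli, G. Li, J. Li, T. Oh, *Nonlinear PDEs with modulated dispersion II: Korteweg–de Vries equation*, arXiv:1406.7675.
3. A. Chapouto, J. Li, T. Oh, *Fourier restriction norm method adapted to controlled paths: stochastic wave equations*, arXiv:2607.07618.
4. Y. Deng, A. R. Nahmod, H. Yue, *Random tensors, propagation of randomness, and nonlinear dispersive equations*, Invent. Math. 228 (2022), 539–686.
5. C. Kaneshiro, *A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue*, arXiv:2512.02250.
6. R. van Handel, *Structured random matrices*, arXiv:1610.05200.
7. L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936), 251–282.
8. M. Gubinelli, *Controlling rough paths*, J. Funct. Anal. 216 (2004), 86–140.
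9. D. Feyel, A. de La Pradelle, *Curvilinear integrals along enriched paths*, Electron. J. Probab. 11 (2006), 860–892.
10. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
11. P. K. Friz, M. Hairer, *A Course on Rough Paths*, 2nd ed., Springer, 2020.
12. R. Catellier, M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016), 2323–2366.
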